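\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in,centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of small cap decoupling for moment curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jeong-Oh \cite{JO} on small cap decoupling for the moment curve in $\R^n$, $n\ge4$, and of their exponential sum estimate, which contains the conjecture of Demeter-Guth-Wang \cite{DGW}. The only deep input is the Bourgain-Demeter-Guth decoupling theorem in $\R^{n-1}$. The same argument also proves the amplitude dependent wave envelope type estimate of \cite{JO} for the moment curve, and hence the square function estimates of Maldague and Guth-Maldague.
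\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ have Fourier support near the moment curve $\gamma_n(t)=(t,t^2,\ldots,t^n)$, $0\le t\le1$, and split $f$ into pieces $f_\theta$ corresponding to short arcs. At a typical point one expects $|f|$ to be no larger than the square function $(\sum_\theta|f_\theta|^2)^{1/2}$. Decoupling inequalities and square function estimates both limit the failure of this expectation, so both can be approached through one question.

\begin{question}
How large can the set be on which $|f|$ exceeds its square function by a factor $\lambda\gg1$?
\end{question}

The high-low method of Guth-Solomon-Wang \cite{GSW} and Guth-Maldague-Wang \cite{GMW} studies this set by comparing square functions at consecutive scales. It led to small cap decoupling for the moment curve in $\R^3$ \cite{GMSC}, and to the sharp square function estimates of Maldague \cite{Mal} and Guth-Maldague \cite{GMSF}. Starting from those estimates, Jeong-Oh \cite{JO} proved an amplitude dependent refinement by an induction on the dimension, and deduced small cap decoupling for all $n\ge4$.

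We prove one bound for the set in question, Proposition~\ref{prop:main}, directly from canonical decoupling in $\R^{n-1}$. It gives new proofs of the following results for the moment curve:
\begin{enumerate}
\item the exponential sum estimate \cite[Theorem 1.3]{JO};
\item small cap decoupling \cite[Theorem 1.4]{JO};
\item the amplitude dependent wave envelope type estimate \cite[Theorem 1.7]{JO} for $n\ge3$;
\item the square function estimates \cite{Mal,GMSF}.
\end{enumerate}

\subsection{Small cap decoupling inequalities}
The main result of \cite{JO} reads as follows.

\begin{theorem}\label{thm:sums}
Let $n\ge4$, $2\le p<\infty$ and $0\le\sigma\le n$. If $N$ is a positive integer, $H\subset\R$ is an interval of length $N^{-\sigma}$, and $|a_k|\le1$, then
\begin{equation}\label{eq:sums}
\int_{[0,1]^{n-1}\times H}\Bigl|\sum_{k=1}^Na_ke^{2\pi i\,x\cdot\gamma_n(k)}\Bigr|^pdx
\lesssim_\e N^\e\bigl(N^{p/2-\sigma}+N^{p-n(n+1)/2}\bigr).
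\end{equation}
\end{theorem}

For $\sigma=0$ this is the main conjecture in Vinogradov's mean value theorem \cite{BDG,Woo}. For $a_k=1$ and $\sigma\le n-1$ it was conjectured in \cite{DGW}. The cubic case is treated in \cite{GMSC,MO}; there \eqref{eq:sums} can fail when $\sigma>5/2$. The range $n=4$, $3\le\sigma<4$ follows from the work of Glidewell \cite{Gl}.

Our proof shows that for $\lambda\ge1$ the sum in \eqref{eq:sums} exceeds $\lambda N^{1/2}$ in modulus on a subset of $[0,1]^{n-1}\times H$ of measure
\begin{equation}\label{eq:sumlevel}
\lesssim_\e N^\e\bigl(|H|\lambda^{-n(n+1)}+N^{-n}\lambda^{-n(n-1)}\bigr).
\end{equation}
For $\sigma\le n-1$, Wang \cite[Proposition 2.1]{Wa} extracted this bound from the proof in \cite{JO} when $n\ge5$. When $n=4$ his second term has an additional factor $N/\lambda^2$, which \eqref{eq:sumlevel} removes.

We also prove the corresponding decoupling inequality. Let $\cI(\delta)$ denote the partition of $[0,1]$ into dyadic intervals of a common length in $(\delta/2,\delta]$. Given $R\ge1$ and $\beta\ge1/n$, the small cap over $I\in\cI(R^{-\beta})$ is
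\[
\nu_I=\Bigl\{\gamma_n(t)+\sum_{j=2}^n\frac{a_j}{j!}\gamma_n^{(j)}(t):\ t\in I,\ \ |a_j|\le R^{-j\beta}\ (2\le j<n),\ \ |a_n|\le R^{-1}\Bigr\}.
\]
Write $\mathcal M^n(R^\beta,R)$ for the union of these caps, and $f_{\nu_I}$ for the Fourier projection of $f$ to $\nu_I$.

\begin{theorem}[Small cap decoupling]\label{thm:SC}
Let $n\ge4$, $\beta\ge1/n$ and $2\le p<\infty$. If $f$ is a Schwartz function with Fourier support in $\mathcal M^n(R^\beta,R)$, then
\[
\|f\|_p^p\lesssim_\e R^\e\bigl(R^{\beta(p/2-1)}+R^{\beta(p-n(n-1)/2-1)-1}\bigr)\sum_{I\in\cI(R^{-\beta})}\|f_{\nu_I}\|_p^p.
\]
\end{theorem}

\subsection{Amplitude dependent wave envelope type estimates}
In \cite{JO} the two theorems above are deduced from the next one. We do not need it for that purpose, but it follows from the same proposition.

Take $\beta=1/n$ and write $f_\theta=f_{\nu_\theta}$ for $\theta\in\cI(R^{-1/n})$. Call an interval \emph{active} if it contains some $\theta$ with $f_\theta\ne0$, and let $\#(s)$ be the number of active intervals in $\cI(s)$. For $\tau\in\cI(s)$ with left endpoint $t_\tau$, tile $\R^n$ by translates $V$ of
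\[
V_{\tau,R}=\{x:|x\cdot\gamma_n^{(j)}(t_\tau)|\le R^{2/n}s^{2-j},\ 1\le j\le n\}.
\]
Fix any $\ell\ge n^2$. Let $W_V$ be a weight of integral $|V|$ which is comparable to $(1+|z|)^{-\ell}$ in affine coordinates $z$ making $V$ the unit cube. Put $\langle g\rangle_V=|V|^{-1}\int gW_V$.

\begin{theorem}\label{thm:AD}
Let $n\ge3$ and $p_n=\frac{n(n+1)}2+1$. If $f$ is a Schwartz function with Fourier support in $\mathcal M^n(R^{1/n},R)$ and $\alpha>0$, then
\[
\int_{\{|f|>\alpha\}}|f|^{p_n}\le C_\e R^\e\sum_{\substack{R^{-1/n}\le s\le1\\ s\ \mathrm{dyadic}}}\ \sum_{\tau\in\cI(s)}\ \sum_{V\in\mathcal G_\tau(\alpha)}|V|\,\Bigl\langle\sum_{\theta\subset\tau}|f_\theta|^2\Bigr\rangle_V^{p_n/2},
\]
where $\mathcal G_\tau(\alpha)$ consists of the tiles with $\langle\sum_{\theta\subset\tau}|f_\theta|^2\rangle_V^{1/2}\ge\alpha/(C_\e R^\e\#(s))$.
\end{theorem}

The statement in \cite{JO} has $L^{p_n/2}$ averages of the square function in place of our $L^2$ averages, and follows from Theorem~\ref{thm:AD} by Jensen's inequality. It was already known for $n\le2$; see \cite{GMAD}. Letting $\alpha\to0$ and using Jensen's inequality gives the square function estimate $\|f\|_{p_n}\lesssim_\e R^\e\|(\sum_\theta|f_\theta|^2)^{1/2}\|_{p_n}$. The companion estimate for cones, \cite[Theorem 1.8]{JO}, is neither used nor reproved here.

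\subsection{Proof strategy and organization}
The outline is that of Guth-Maldague \cite{GMSC}. At each point we stop at a scale where the square function is dominated by its high frequencies. These frequencies lie near a cone, so decoupling bounds the measure of the region where we stop. Inside that region, the broad-narrow argument of Bourgain-Guth \cite{BG} and an $n$-linear $L^2$ estimate gain a factor $\lambda^{-2n}$. Arguments of this kind appear for $n=4$ in \cite{Gl} and \cite[Section 12.3]{JO}. Two changes make the outline work in every dimension.

First, we apply \emph{refined} decoupling to the high frequencies. This removes all dependence on the number of caps from the estimate of the high region (Lemma~\ref{lem:high}). Refined decoupling appears in Guth-Iosevich-Ou-Wang \cite{GIOW}; see \cite{DGW,CLPY} for moment curves, and \cite{GGGHMW} for the cone in $\R^3$ and its use in projection theory. We give a self-contained proof of a version with one slowly varying weight for each cap and the sum of the weights on the left. Such weights are also used, for hypersurfaces, in \cite{Los}.

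Second, we do not prune wave packets as in \cite{GMW,GMSC,JO}. Instead we replace $\sum_I|f_I|^2$ by
\[
\sum_I\min\{|f_I|^2,\,h|f_I|\},
\]
where $h$ is the usual pruning height. Since $t\mapsto\min\{t,h\sqrt t\}$ is concave, the comparison between scales remains valid. The function $f$ is never modified, so there is nothing to unprune. No Taylor cones or induction on the dimension are needed, and $n=4$ requires no separate treatment.

Section~\ref{sec:overview} states Proposition~\ref{prop:main} and the two lemmas behind it, and proves the easier lemma. Section~\ref{sec:main} proves the proposition, and Section~\ref{sec:high} the other lemma. Theorems~\ref{thm:sums} and~\ref{thm:SC} are deduced in Section~\ref{sec:SC}. Section~\ref{sec:AD}, which is independent of Section~\ref{sec:SC}, proves Theorem~\ref{thm:AD}.

\subsection{Notations}
From now on $n\ge3$, $\gamma=\gamma_n$, $e(t)=e^{2\pi it}$, and
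\[
q=n(n-1),\qquad P=\frac q2+1.
\]
The letters $I,J,\tau,\theta$ denote dyadic subintervals of $[0,1]$, and $t_I$ is the left endpoint of $I$. The standard basis is $\mathbf e_1,\ldots,\mathbf e_n$. Constants $C$, and those implicit in $\lesssim$ and $\sim$, may depend on $n,p,\beta,\ell$ and on the constant $C_0$ below. Any further dependence is shown by a subscript.

\section{Overview of the proof}\label{sec:overview}

Let $\Gamma_I$ be the closed convex hull of $\pm\gamma'(I)$, and put
\[
|y|_I=\sup_{t\in I}|y\cdot\gamma'(t)|,\qquad T_{I,\rho}=\{y:|y|_I<\rho\},\qquad w_{I,\rho}(y)=|T_{I,\rho}|^{-1}\Bigl(1+\frac{|y|_I}\rho\Bigr)^{-\ell}.
\]
Then $\Gamma_I$ is comparable to a $1\times|I|\times\cdots\times|I|^{n-1}$ plank, and $T_{I,1}$ is its dual. If $I\subset J$, then $\Gamma_I\subset\Gamma_J$ and $|y|_I\le|y|_J$. Also $|t\mathbf e_1|_I=|t|$.

\begin{definition}
Fix $C_0\ge1$, and let $N$ be a power of two. Functions $f_\theta\in L^2(\R^n)$, $\theta\in\cI(1/N)$, form an \emph{admissible family} if
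\[
\supp\widehat{f_\theta}\subset\gamma(t_\theta)+C_0|\theta|\Gamma_\theta.
\]
For $|I|\ge1/N$ we then write $f_I=\sum_{\theta\subset I}f_\theta$, $f=f_{[0,1]}$, and $E_I=|f_I|^2*w_{I,1/|I|}$.
\end{definition}

Since $\gamma(t_\theta)-\gamma(t_I)\in(|I|-|\theta|)\Gamma_I$ for $\theta\subset I$, the Fourier support of $f_I$ lies in $\gamma(t_I)+C_0|I|\Gamma_I$. All three theorems come from the following estimate.

\begin{proposition}\label{prop:main}
Let $\e>0$, let $N\ge N_0(\e)$, and let $\lambda\ge N^\e$. Let $(f_\theta)$ be admissible, and let $U$ be a measurable subset of $\{|f|>\lambda,\ \sum_\theta E_\theta\le1\}$. Let $\omega(\theta)\ge0$ have sum at most $1$, and put $\omega(I)=\sum_{\theta\subset I}\omega(\theta)$. Then
\begin{equation}\label{eq:main}
|U|\le N^\e\lambda^{-2n}\sum_{1/N\le|I|\le N^\e\lambda^{-2}}\int_{Y_I}\min\bigl\{E_I,\lambda^{-1}E_I^{1/2}\bigr\}^P,
\end{equation}
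where $Y_I=(U+T_{I,2/|I|})\cap\{E_I^{1/2}>N^{-\e}\lambda\omega(I)\}$.
\end{proposition}

The numbers $\omega(\theta)$, and the numbers $b_I$ below, matter only for Theorem~\ref{thm:AD}. For Theorems~\ref{thm:sums} and~\ref{thm:SC} they may be taken to be zero.

Call $u\ge0$ \emph{$(I,\rho)$-moderate} if
\[
u(x+y)\le(1+|y|_I/\rho)^\ell\,u(x)\qquad\text{for all }x,y.
\]
This property survives sums, convolution with nonnegative functions, enlarging $I$, and decreasing $\rho$. It holds for $w_{I,\rho}$, so $E_I$ is $(I,1/|I|)$-moderate. A moderate function is either positive everywhere or identically zero.

Fix $\psi$ on $\R$ with $\psi(t)\sim(1+|t|)^{-\ell-2}$, $\int\psi=1$ and $\supp\widehat\psi\subset[-1,1]$. To obtain one, convolve $(1+|t|)^{-\ell-2}$ with a suitable nonnegative band-limited Schwartz function. Define an average in the first variable by
\[
\cA_\rho u(x)=\int_\R u(x-\rho t\mathbf e_1)\psi(t)\,dt.
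\]
For $(I,\rho)$-moderate $u$ and $K\ge1$ we have
\begin{equation}\label{eq:average}
\cA_\rho u\lesssim u\lesssim K\cA_{K\rho}u,
\end{equation}
where the second inequality uses only the range $|t|\le1/K$.

\begin{lemma}[Low lemma]\label{lem:low}
For an admissible family and dyadic $1/N\le s\le|J|$,
\[
|f_J|^2\lesssim E_J,\qquad \cA_{1/s}E_J\lesssim\sum_{I\subset J,\ |I|=s}E_I.
\]
\end{lemma}

\begin{lemma}[High lemma]\label{lem:high}
There is a constant $A=A(n,\ell)\ge1$ with the following property. Let $K\ge2$, $\rho>0$ and $2\le r\le P$. For $I\in\cI(s)$ let $u_I$ be integrable and $(I,\rho)$-moderate, and let $b_I\ge0$. Suppose that $u=\sum_Iu_I$ satisfies
\[
u\ge A\,\cA_{K\rho}u\quad\text{and}\quad u\ge A\sum_Ib_I
\]
on a measurable set $X$. Then
\[
\int_Xu^r\lesssim_{\e,K}s^{-\e}\sum_I\int_{(X+T_{I,\rho})\cap\{u_I>b_I\}}u_I^r.
\]
\end{lemma}

It is important that neither $A$ nor the constant in Lemma~\ref{lem:low} depends on the ratio of the two scales involved.

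\subsection{Preliminaries}
We use the following theorem with $d=n-1$ only.

\begin{theorem}[Bourgain-Demeter-Guth \cite{BDG}]\label{thm:BDG}
Let $2\le p\le d(d+1)$. Suppose that $g_I\in L^2(\R^d)$, $I\in\cI(s)$, has Fourier support in $\{\gamma_d(t_I)+\sum_{j=1}^da_j\gamma_d^{(j)}(t_I):|a_j|\le C's^j\}$. Then
\[
\Bigl\|\sum_Ig_I\Bigr\|_p\lesssim_{\e,C'}s^{-\e}\Bigl(\sum_I\|g_I\|_p^2\Bigr)^{1/2}.
\]
\end{theorem}

\subsubsection{Rescaling}
Let $L_J$ be the matrix with columns $|J|^{j-1}\gamma^{(j)}(t_J)/j!$, $1\le j\le n$. It preserves the first coordinate and has determinant $|J|^{q/2}$. For all real $t$,
\begin{equation}\label{eq:taylor}
\gamma(t_J+|J|t)=\gamma(t_J)+|J|L_J\gamma(t),\qquad \gamma'(t_J+|J|t)=L_J\gamma'(t).
\end{equation}
Hence, for $I\subset J$ and $I'=(I-t_J)/|J|$,
\begin{equation}\label{eq:rescale}
L_I=L_JL_{I'},\qquad\Gamma_I=L_J\Gamma_{I'},\qquad|y|_I=|L_J^Ty|_{I'}.
\end{equation}
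In particular $|y|_I\sim|L_I^Ty|$, and $|T_{I,\rho}|$ is a constant multiple of $\rho^n|I|^{-q/2}$.

The set $\Gamma_{[0,1]}$ is a neighborhood of the origin. Fix a Schwartz function $\phi\ge0$ with Fourier support in $\Gamma_{[0,1]}$ and with $\phi\ge1$ on $T_{[0,1],2}$. Then $\phi_{I,\rho}(x)=\phi(L_I^Tx/\rho)$ has Fourier support in $\rho^{-1}\Gamma_I$, is at least $1$ on $T_{I,2\rho}$, and decays rapidly in $|x|_I/\rho$.

\subsubsection{Proof of Lemma~\ref{lem:low}}
We record three standard facts. First, convolution with a reproducing kernel shows that, for bounded $F\ge0$,
\begin{equation}\label{eq:reproduce}
F\lesssim F*w_{I,\rho}\qquad\text{if }\supp\widehat F\subset C\rho^{-1}\Gamma_I.
\end{equation}
This gives $|f_J|^2\lesssim E_J$. Second,
\begin{equation}\label{eq:orth}
\cA_\rho|f_J|^2\lesssim\sum_{I\subset J,\ |I|=s}\cA_\rho|f_I|^2\qquad\text{if }\rho\ge1/s.
\end{equation}
Indeed, $\cA_\rho$ annihilates frequencies with $|\xi_1|>s$. So only products $f_I\overline{f_{I'}}$ with $|t_I-t_{I'}|\lesssim s$ contribute, and we bound each by $|f_I|^2+|f_{I'}|^2$. Third, uniformly in $K\ge1$,
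\begin{equation}\label{eq:weights}
w_{I,K\rho}*w_{J,\rho}\lesssim w_{I,K\rho}\qquad\text{if }I\subset J,\ |J|\le K|I|.
\end{equation}
To see this, write $w=w_{I,K\rho}$. The part of $w_{J,\rho}$ inside $T_{I,K\rho}$ contributes $O(w)$, because $w$ is moderate. Outside $T_{I,K\rho}$ we have $1+|y|_J/\rho\ge\frac K2(1+|y|_I/(K\rho))$. Since $|T_{I,K\rho}|\le K^{n+q/2}|T_{J,\rho}|$ and $n+q/2\le\ell$, this gives $w_{J,\rho}\le2^\ell w$ there. Finally $w*w\lesssim w$, as $\ell>n$.

Now apply \eqref{eq:orth}, then $|f_I|^2\lesssim E_I$ and \eqref{eq:average}, and then \eqref{eq:weights} with $K=|J|/s$:
\[
\cA_{1/s}E_J\lesssim\sum_I(\cA_{1/s}|f_I|^2)*w_{J,1/|J|}\lesssim\sum_IE_I*w_{J,1/|J|}\lesssim\sum_IE_I.
\]
This proves the lemma.\qed

\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}

We assume Lemma~\ref{lem:high} in this section. Let $K$ be a large power of two, let $m$ be the largest integer with $K^m\le N$, and put $s_j=K^j/N$ for $0\le j\le m$. Write $a\lessapprox b$ for $a\le C_KC^mb$, where $C$ does not depend on $K$. We have $C^m\le N^{\log C/\log K}$. So by choosing first $K$ and then $N_0$ large, we can make each such factor below at most $N^{\e/2}$. In particular, $\lambda\lessapprox1$ is impossible.

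\subsection{Reduction to broad points}
Let $x\in U$, and let $k\ge0$ be the least index for which some $J\in\cI(s_k)$ satisfies
\[
|f_J(x)|>(4n)^{k-m}\lambda/K.
\]
The index $m$ has this property, because $s_m>1/K$. The index $0$ does not, because $|f_\theta(x)|^2\lesssim E_\theta(x)\le1$. So $1\le k\le m$, and the $K$ subintervals $J'\subset J$ of length $s_{k-1}$ satisfy $|f_{J'}(x)|<|f_J(x)|/(4n)$. Those with $|f_{J'}(x)|\le|f_J(x)|/(2K)$ contribute at most half of $|f_J(x)|$, so there are at least $2n$ others. Among these we can find pairwise nonadjacent intervals $J_1,\ldots,J_n$. They satisfy
\begin{equation}\label{eq:broad}
\min_{1\le i\le n}|f_{J_i}(x)|>\mu:=\frac{(4n)^{-m}\lambda}{2K^2}.
\end{equation}

Fix $J,J_1,\ldots,J_n$, and let $U'$ be the set of $x\in U$ satisfying \eqref{eq:broad}. There are at most $K^n$ tuples for each $J$, and each interval $I$ lies in at most $m+1$ of the intervals $J$. It therefore suffices to prove \eqref{eq:main} for $|U'|$, with the sum restricted to $I\subset J$ and with a factor $\lessapprox1$ in place of the leading $N^\e$.

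\subsection{The truncated square functions}
For $h>0$ let $\Phi(t)=\min\{t,h\sqrt t\}$, and define
\[
G_j=\sum_{I\subset J,\ |I|=s_j}\Phi(E_I),\qquad0\le j<k.
\]
The function $\Phi$ is increasing and concave, and $\Phi(0)=0$. Hence it is subadditive, and $\Phi(ct)\le c\Phi(t)$ for $c\ge1$. It follows that $\Phi(E_I)$ is $(I,1/|I|)$-moderate and that $G_j$ is $(J,1/s_j)$-moderate. For $|I|=s_j$ with $j\ge1$, Jensen's inequality and Lemma~\ref{lem:low} give
\[
\cA_{K/s_j}\Phi(E_I)\le\Phi(\cA_{K/s_j}E_I)\lesssim\sum_{I'\subset I,\ |I'|=s_{j-1}}\Phi(E_{I'}).
\]
Summing over $I$ and using \eqref{eq:average}, we find $C_1\ge1$, independent of $h$ and $K$, such that
\begin{equation}\label{eq:lowG}
\cA_{K/s_j}G_j\le C_1G_{j-1},\qquad G_j\le C_1KG_{j-1}.
\end{equation}
By Lemma~\ref{lem:low} there is also a constant $C_2$ such that $|f_I(x)|\le C_2E_I(x_0)^{1/2}$ whenever $x-x_0\in T_{I,2/|I|}$. We now set
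\[
A_1=4^\ell C_1A,\qquad B=C_1KA_1^m,\qquad h=2C_2B/\mu.
\]
Thus $B\lessapprox1$ and $h\lessapprox\lambda^{-1}$.

\begin{lemma}\label{lem:local}
Suppose that $x_0\in U'$ and $G_j(x_0)\le B$, and put $T=T_{J,1/s_j}$. Then
\[
s_j\lessapprox\lambda^{-2}s_{k-1},\qquad|U'\cap(x_0+2T)|\lessapprox\lambda^{-2n}|T|.
\]
\end{lemma}

\begin{proof}
Write $s=s_j$. Call an interval $I\subset J$ of length $s$ \emph{small} if $E_I(x_0)\le h^2$, and \emph{large} otherwise. The hypothesis gives
\[
\sum_{I\text{ small}}E_I(x_0)\le B,\qquad\sum_{I\text{ large}}E_I(x_0)^{1/2}\le B/h.
\]
Hence $\sum_{I\text{ large}}|f_I|\le\mu/2$ on $x_0+2T$. Let $F_i$ be the sum of $f_I$ over the small $I\subset J_i$. By \eqref{eq:broad},
\begin{equation}\label{eq:Fi}
|F_i|>\mu/2\quad\text{on }U'\cap(x_0+2T).
\end{equation}
Cauchy-Schwarz gives $|F_1(x_0)|^2\lesssim(s_{k-1}/s)B$, which proves the first assertion.

Put $\chi=\phi_{J,1/s}(\cdot-x_0)$. For $I_i\subset J_i$, the product $\chi f_{I_1}\cdots f_{I_n}$ has Fourier support in $\sum_i\gamma(t_{I_i})+Cs\Gamma_J$. We claim that these sets have overlap $O_K(1)$. By \eqref{eq:taylor}, an affine map takes them into balls of radius $O(s/|J|)$ about the points $\sum_i\gamma(t_i)$. Here $t_i=(t_{I_i}-t_J)/|J|$ is a multiple of $s/|J|$, and the $t_i$ lie in $n$ fixed intervals at mutual distance at least $1/K$. For two such tuples,
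\[
\sum_i\gamma(t_i)-\sum_i\gamma(t_i')=\mathbf M(t-t'),
\]
where the $i$th column of $\mathbf M$ is the mean of $\gamma'$ between $t_i$ and $t_i'$. So $\det\mathbf M$ is a mean of the determinants $n!\prod_{i<i'}(z_{i'}-z_i)$, with $z_i$ in the $i$th interval. These have a common sign and modulus at least $K^{-q/2}$. Thus $\|\mathbf M^{-1}\|\lesssim_K1$, and the claim follows.

We have $|f_I(x)|^2\lesssim E_I(x_0)(1+s|x-x_0|_J)^\ell$. Plancherel's theorem and the decay of $\chi$ now give
\[
\int\chi^2\prod_{i=1}^n|F_i|^2\lesssim_K\sum_{I_1,\ldots,I_n\text{ small}}\int\chi^2\prod_{i=1}^n|f_{I_i}|^2\lesssim B^n|T|.
\]
Together with \eqref{eq:Fi}, this proves the second assertion.
\end{proof}

\subsection{The stopping time}
On $U'$ we have $G_0\le1$. We also have $G_{k-1}>B\ge A_1^m$ there, since otherwise Lemma~\ref{lem:local} with $j=k-1$ would give $\lambda\lessapprox1$. So $U'$ is the union of the sets
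\[
U_j=\{x\in U':G_{j-1}(x)\le A_1^{j-1},\ G_j(x)>A_1^j\},\qquad1\le j<k.
\]
Fix $j$ with $U_j\ne\varnothing$, and put $T=T_{J,1/s_j}$ and $X=U_j+T$. By \eqref{eq:lowG}, $G_j\le B$ on $U_j$, so Lemma~\ref{lem:local} applies at every $x_0\in U_j$. In particular $s_j\le N^\e\lambda^{-2}$. For $z\in X$, the set $z+T$ lies in $x_0+2T$ for some $x_0\in U_j$. Therefore
\begin{equation}\label{eq:UX}
|U_j|=\frac1{|T|}\int_X|U_j\cap(z+T)|\,dz\lessapprox\lambda^{-2n}|X|.
\end{equation}

Since $G_j$ and $G_{j-1}$ are $(J,1/s_j)$-moderate, on $X$ we have $G_j\ge2^{-\ell}A_1^j$ and $G_{j-1}\le2^\ell A_1^{j-1}$. By \eqref{eq:lowG} and the choice of $A_1$, it follows that $G_j\ge A\,\cA_{K/s_j}G_j$ and $G_j\ge A$ on $X$. Apply Lemma~\ref{lem:high} with $r=P$, $\rho=1/s_j$ and $b_I=\omega(I)$, taking $u_I=\Phi(E_I)$ for $I\subset J$ and $u_I=0$ otherwise. With $1/\log_2K$ as the exponent of the loss, we obtain
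\begin{equation}\label{eq:X}
|X|\le\int_XG_j^P\lessapprox\sum_{I\subset J,\ |I|=s_j}\int_{(X+T_{I,1/s_j})\cap\{\Phi(E_I)>\omega(I)\}}\Phi(E_I)^P.
\end{equation}
Since $h\lessapprox\lambda^{-1}$, we have $\Phi(E_I)\lessapprox\min\{E_I,\lambda^{-1}E_I^{1/2}\}$. For the same reason, and because $T\subset T_{I,1/s_j}$, the domain of integration lies in $Y_I$. Combining \eqref{eq:UX} with \eqref{eq:X} and summing over $j$ proves Proposition~\ref{prop:main}.\qed

\section{Proof of Lemma~\ref{lem:high}}\label{sec:high}

We use refined decoupling for the cone generated by $\gamma'$ in the following form.

\begin{lemma}\label{lem:weighted}
Let $2\le p\le q$ and $0<\kappa<1$. For $I$ in a subset of $\cI(s)$, let $F_I\in L^2(\R^n)$ have Fourier support in $\Gamma_I\cap\{|\xi_1|\ge\kappa\}$, and let $v_I>0$ be $(I,1)$-moderate. Then
\[
\int\Bigl|\sum_IF_I\Bigr|^p\Bigl(\sum_Iv_I\Bigr)^{1-p/2}\lesssim_{\e,\kappa}s^{-\e}\sum_I\int|F_I|^pv_I^{1-p/2}.
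\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
By dilation we may take $\rho=1$. Discard the $u_I$ that vanish identically. Let $g_I$ be $u_I$ times the indicator of $(X+T_{I,1})\cap\{u_I>b_I\}$, and put $\tilde g_I=|T_{I,1}|^{-1}g_I*\phi_{I,1}$. Since $u_I$ is moderate, $0\le\tilde g_I\lesssim u_I$ everywhere. For $x\in X$,
\[
\tilde g_I(x)\ge\frac1{|T_{I,1}|}\int_{x+T_{I,1}}(u_I-b_I)\ge2^{-\ell}u_I(x)-b_I.
\]
Fix a Schwartz function $\chi$ on $\R$ with $\widehat\chi=1$ on $[-1,1]$, and set
\[
F_I(x)=\tilde g_I(x)-\int_\R\tilde g_I(x-Kt\mathbf e_1)\chi(t)\,dt.
\]
Then $F_I$ has Fourier support in $\Gamma_I\cap\{|\xi_1|\ge1/K\}$. Moreover $|F_I|\lesssim_Ku_I$ and $\|F_I\|_r\lesssim\|g_I\|_r$. Since $|\chi|\lesssim\psi$, on $X$ we have
\[
\Bigl|\sum_IF_I\Bigr|\ge2^{-\ell}u-\sum_Ib_I-C\cA_Ku\ge2^{-\ell-1}u,
\]
provided that $A\ge2^{\ell+1}(1+C)$. Here $C$ depends only on $n$ and $\ell$. Lemma~\ref{lem:weighted}, with $v_I=u_I$ and $p=2r-2\in[2,q]$, now gives
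\[
\int_Xu^r\lesssim\int\Bigl|\sum_IF_I\Bigr|^{2r-2}u^{2-r}\lesssim_{\e,K}s^{-\e}\sum_I\int|F_I|^{2r-2}u_I^{2-r}\lesssim_Ks^{-\e}\sum_I\int|F_I|^r\lesssim s^{-\e}\sum_I\int g_I^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
We may take $s$ dyadic. Let $D$ be a large power of two, depending on $\e$ and $\kappa$. We make two reductions, each of which costs a factor $O_D(1)$.

First, we may assume that $v_I$ is $(I,D^n)$-moderate. Indeed, $\sup_yv_I(x+y)(1+|y|_I/D^n)^{-\ell}$ has this property and lies between $v_I(x)$ and $D^{n\ell}v_I(x)$.

Second, we may assume that all the Fourier supports lie in a slab $|\xi_1-c|\le D^{-n}$ with $\kappa\le|c|\le1$. For this, use a smooth partition of unity in $\xi_1\in[-1,1]$ with $O(D^n)$ terms. Each term acts by convolution in $x_1$ with a Schwartz function. It is bounded on $L^p(v_I^{1-p/2})$, uniformly in $I$, because translation by $t\mathbf e_1$ has norm at most $(1+|t|)^\ell$ on this space. Such slicing of a cone goes back to Pramanik-Seeger \cite{PS}.

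For each $J$ containing one of the given intervals, put
\[
F_J=\sum_{I\subset J}F_I,\qquad v_J=\sum_{I\subset J}v_I,\qquad Q(J)=\int|F_J|^pv_J^{1-p/2}.
\]
All other intervals are omitted from the sums below. The function $F_J$ has Fourier support in $\Gamma_J$ and in the slab, and $v_J$ is $(J,D^n)$-moderate. We claim that
\begin{equation}\label{eq:step}
Q(J)\le D^\e\sum_{\tau\subset J,\ |\tau|=|J|/D}Q(\tau)\qquad\text{if }|J|\ge Ds.
\end{equation}

By \eqref{eq:rescale}, composing all the functions with $L_J^{-T}$ reduces the claim to $J=[0,1]$. Put $\phi_z(x)=\phi((x-z)/D^n)$. Every frequency of $\phi_zF_\tau$ has the form
\[
c\gamma'(t_\tau)+\sum_{j=2}^nO(D^{1-j})\gamma^{(j)}(t_\tau)+O(D^{-n}).
\]
The map $\xi\mapsto c^{-1}(\xi_2/2,\ldots,\xi_n/n)$ sends $c\gamma^{(j)}$ to $\gamma_{n-1}^{(j-1)}$. So it sends these frequencies into a box as in Theorem~\ref{thm:BDG}, at scale $1/D$ and with $C'\lesssim1/\kappa$. Apply that theorem for each fixed $x_1$ and use Minkowski's inequality:
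\[
\|\phi_zF_J\|_p^p\lesssim_{\e,\kappa}D^{\e/2}\Bigl(\sum_\tau\|\phi_zF_\tau\|_p^2\Bigr)^{p/2}.
\]
For numbers $a_\tau\ge0$ and $c_\tau>0$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\Bigl(\sum a_\tau^2\Bigr)^{p/2}\Bigl(\sum c_\tau\Bigr)^{1-p/2}\le\sum a_\tau^pc_\tau^{1-p/2}.
\end{equation}
Taking $c_\tau=v_\tau(z)$, we get
\[
v_J(z)^{1-p/2}\|\phi_zF_J\|_p^p\lesssim_{\e,\kappa}D^{\e/2}\sum_\tau v_\tau(z)^{1-p/2}\|\phi_zF_\tau\|_p^p.
\]
Now integrate in $z$. Each weight $v$ that occurs is $([0,1],D^n)$-moderate, so
\[
\int\phi_z(x)^pv(z)^{1-p/2}\,dz\sim D^{n^2}v(x)^{1-p/2}
\]
with constants independent of $D$. This proves \eqref{eq:step} once $D$ is large enough.

Iterate \eqref{eq:step}, starting from $[0,1]$, until $|J|<Ds$. The accumulated factor is at most $s^{-\e}$. For the remaining $J$, use $|F_J|^2\le D\sum_{I\subset J}|F_I|^2$ and apply \eqref{eq:holder} pointwise. This gives $Q(J)\le D^{p/2}\sum_{I\subset J}Q(I)$ and completes the proof.
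\end{proof}

\section{Small cap decoupling inequalities}\label{sec:SC}

In this section $n\ge4$.

\subsection{The level set estimate}
Let $(f_\theta)$ be an admissible family with $\|f_\theta\|_\infty\le1$, let $H\subset\R$ be a bounded interval, and put
\[
\cE=\frac1N\sum_\theta\sup_{x_n}\|f_\theta(\cdot,x_n)\|_{L^2(\R^{n-1})}^2.
\]
Orthogonality in $x_1$ gives
\begin{equation}\label{eq:L2}
\int_{\R^{n-1}\times H}|f|^2\lesssim|H|N\cE.
\end{equation}

\begin{proposition}\label{prop:level}
For $\lambda\ge1$,
\[
\bigl|\{x\in\R^{n-1}\times H:|f(x)|>\lambda N^{1/2}\}\bigr|\lesssim_\e N^\e\bigl(|H|\lambda^{-n(n+1)}+\lambda^{-n(n-1)}\bigr)\cE.
\]
\end{proposition}

\begin{proof}
Call the set $U$. We may assume $\lambda\le N^{1/2}$, and it is enough to obtain a loss $N^{C\e}$. If $\lambda\lesssim_\e N^\e$, which includes the case of bounded $N$, use \eqref{eq:L2}.

Otherwise, since $\sum_\theta E_\theta\le CN$, Proposition~\ref{prop:main} applies to $(CN)^{-1/2}f$ at level $C^{-1/2}\lambda$. Observe that
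\[
\min\{t,\lambda^{-1}t^{1/2}\}^P\le t^{P-2}(\lambda^{-1}t^{1/2})^2=\lambda^{-2}t^{q/2}.
\]
If $|I|=s$ and $y\in T_{I,2/s}$, then $s^{n-1}|y_n|\le|L_I^Ty|\lesssim1/s$. Hence $Y_I\subset\R^{n-1}\times H_s$ for an interval $H_s$ of length $|H|+O(s^{-n})$. Therefore
\begin{equation}\label{eq:level1}
|U|\lesssim N^\e\lambda^{-2n-2}\sum_{1/N\le s\lesssim N^\e\lambda^{-2}}\ \sum_{|I|=s}\int_{\R^{n-1}\times H_s}(E_I/N)^{q/2}.
\end{equation}
For fixed $x_n$, the functions $f_\theta(\cdot,x_n)$ satisfy the hypothesis of Theorem~\ref{thm:BDG} in $\R^{n-1}$. Using Minkowski's inequality, and then that theorem, H\"older's inequality and $\|f_\theta\|_\infty\le1$, we get
\[
\sup_{x_n}\int_{\R^{n-1}}E_I^{q/2}\lesssim\sup_{x_n}\int_{\R^{n-1}}|f_I|^q\lesssim_\e N^\e(Ns)^{q/2-1}\sum_{\theta\subset I}\sup_{x_n}\|f_\theta(\cdot,x_n)\|_2^2.
\]
Substituting into \eqref{eq:level1} gives
\[
|U|\lesssim_\e N^{2\e}\lambda^{-2n-2}\sum_{s\lesssim N^\e\lambda^{-2}}\bigl(|H|s^{q/2-1}+s^{q/2-1-n}\bigr)\cE.
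\]
Since $n\ge4$, both exponents of $s$ are positive. The dyadic sum is thus dominated by its largest scale, and $|U|\lesssim_\e N^{C\e}(|H|\lambda^{-q-2n}+\lambda^{-q})\cE$.
\end{proof}

\begin{corollary}\label{cor:slab}
If $1\le|H|\le N^n$ and $2\le p<\infty$, then
\[
\int_{\R^{n-1}\times H}|f|^p\lesssim_\e N^\e\bigl(|H|N^{p/2}+N^{p-q/2}\bigr)\cE.
\]
\end{corollary}

\begin{proof}
Use \eqref{eq:L2} where $|f|\le N^{1/2}$. For the rest, sum Proposition~\ref{prop:level} over dyadic $1\le\lambda\le N^{1/2}$. The quantity $|H|\lambda^{p-q-2n}+\lambda^{p-q}$ is convex in $\log\lambda$. It is at most $2|H|$ at $\lambda=1$ and at most $2N^{(p-q)/2}$ at $\lambda=N^{1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sums}}
Let $S(x)$ be the exponential sum. We show that the integral in \eqref{eq:sums} is $\lesssim_\e N^\e(|H|N^{p/2}+N^{p-n(n+1)/2})$ whenever $N^{-n}\le|H|\le1$. By adding zero coefficients we may assume that $N$ is a power of two. By changing the arguments of the $a_k$ we may assume that $H\subset[0,1]$.

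Take a band-limited Schwartz function $\varphi$ with $|\varphi|\le1$ everywhere and $|\varphi|\gtrsim1$ on $[0,1]^n$. For $\theta=[(k-1)/N,k/N]$ put
\[
f_\theta(y)=a_ke(y\cdot\gamma(k/N))\varphi(y/N^n).
\]
This family is admissible, because $|\theta|\Gamma_\theta$ contains a ball of radius $\sim N^{-n}$ about the origin. Also $\cE\lesssim N^{n(n-1)}$. The substitution $y_j=N^jx_j$, periodicity, and Corollary~\ref{cor:slab} give
\[
N^{n^2}\int_{[0,1]^{n-1}\times H}|S|^p\lesssim\int_{[0,N^n]^{n-1}\times N^nH}|f|^p\lesssim_\e N^{\e+n(n-1)}\bigl(N^n|H|N^{p/2}+N^{p-q/2}\bigr).
\]
This is the required bound. The same substitution in Proposition~\ref{prop:level} gives \eqref{eq:sumlevel}.\qed

\subsection{Proof of Theorem~\ref{thm:SC}}
Let $N$ be the power of two in $[R^\beta,2R^\beta)$, so that $R\le N^n$. Put
\[
\Delta_p=N^{p/2-1}+N^{p-q/2-1}R^{-1}.
\]
By Taylor expansion, each small cap $\nu_\theta$ lies in the box
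\[
B_\theta=\Bigl\{\gamma(t_\theta)+\sum_{j=1}^n\frac{a_j}{j!}\gamma^{(j)}(t_\theta):|a_j|\le CN^{-j}\ (j<n),\ |a_n|\le CR^{-1}\Bigr\}.
\]
Suppose that $f_\theta\in L^2$ has Fourier support in the concentric double $2B_\theta$ and that $\|f_\theta\|_\infty\le1$. We first show that, for all $2\le p<\infty$,
\begin{equation}\label{eq:restricted}
\Bigl\|\sum_\theta f_\theta\Bigr\|_p^p\lesssim_\e N^\e\Delta_p\sum_\theta\|f_\theta\|_2^2.
\end{equation}

To do so, we expand the family in admissible families on each slab $c\le x_n\le c+R$. Let $\mathbf v_\theta$ be the vector with last coordinate $1$ that is orthogonal to $\gamma^{(j)}(t_\theta)$ for $1\le j<n$. Put
\[
F_{\theta,k}(x)=(C_3^{-1}R\,\mathbf v_\theta\cdot\nabla)^k\bigl[e(-x\cdot\gamma(t_\theta))f_\theta(x)\bigr],\qquad k\ge0.
\]
If the constant $C_3$ is large enough, Bernstein's inequality gives $\|F_{\theta,k}\|_\infty\le1$ and $\|F_{\theta,k}\|_2\le\|f_\theta\|_2$. With a function $\varphi$ as above, now of one variable, define
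\[
f_\theta^{k,c}(x)=e(x\cdot\gamma(t_\theta))\,F_{\theta,k}\bigl(x-(x_n-c)\mathbf v_\theta\bigr)\,\varphi\Bigl(\frac{x_n-c}{N^n}\Bigr).
\]
The substitution inside $F_{\theta,k}$ replaces a frequency $\xi$ by $\xi-(\xi\cdot\mathbf v_\theta)\mathbf e_n$; that is, it sets $a_n$ to zero. So $(f_\theta^{k,c})_\theta$ is admissible, with $C_0$ independent of $k$ and $c$. Moreover
\[
\|f_\theta^{k,c}\|_\infty\le1,\qquad\sup_{x_n}\|f_\theta^{k,c}(\cdot,x_n)\|_2\le\|F_{\theta,k}(\cdot,c)\|_2.
\]
Applying Corollary~\ref{cor:slab} with $H=[c,c+R]$ and integrating in $c$, we obtain
\[
\frac1R\int_\R\int_{c\le x_n\le c+R}\Bigl|\sum_\theta f_\theta^{k,c}\Bigr|^pdx\,dc\lesssim_\e N^\e\Delta_p\sum_\theta\|f_\theta\|_2^2.
\]
On the other hand, the Taylor series of $F_{\theta,0}$ in the direction $\mathbf v_\theta$ gives
\[
\varphi\Bigl(\frac{x_n-c}{N^n}\Bigr)\sum_\theta f_\theta(x)=\sum_{k\ge0}\frac1{k!}\Bigl(\frac{C_3(x_n-c)}R\Bigr)^k\sum_\theta f_\theta^{k,c}(x).
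\]
Since $\sum_kC_3^k/k!<\infty$, Minkowski's inequality proves \eqref{eq:restricted}.

We finish by the usual interpolation, as in \cite{JO}. Choose Schwartz functions $\chi_\theta$ with $\|\chi_\theta\|_1\lesssim1$ whose Fourier transforms equal $1$ on $B_\theta$ and vanish outside $2B_\theta$. For functions $g=(g_\theta)$ on $\R^n\times\cI(1/N)$ put $\mathcal Sg=\sum_\theta g_\theta*\chi_\theta$. By \eqref{eq:restricted},
\[
\|\mathcal S\mathbf 1_Y\|_p^p\lesssim_\e N^\e\Delta_p|Y|
\]
for all $2\le p<\infty$ and all sets $Y$ of finite measure. Given $p>2$, apply the Marcinkiewicz theorem for restricted weak type bounds \cite[Chapter V]{SW} between the exponents $p\pm\e$. Changing $p$ by $\e$ changes $\Delta_p^{1/p}$ by a factor $N^{O(\e)}$. Hence
\[
\|\mathcal Sg\|_p^p\lesssim_\e N^{C\e}\Delta_p\sum_\theta\|g_\theta\|_p^p.
\]
Taking $g_\theta=f_{\nu_\theta}$ proves the theorem for $p>2$. The case $p=2$ is Plancherel's theorem.\qed

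\section{Proof of Theorem~\ref{thm:AD}}\label{sec:AD}

Let $p=p_n=P+n$. Since $n\ge3$, we have $4<p<2P$. Let $N$ be the power of two in $[R^{1/n},2R^{1/n})$. Then $(f_\theta)$ is admissible, and we may assume $f\ne0$. Inactive intervals are omitted from all sums.

For each dyadic $s\in[1/N,1]$ choose a probability measure on $\cI(1/N)$ that gives mass $1/\#(s)$ to each active interval of length $s$. Let $\omega$ be the average of these measures. Then
\begin{equation}\label{eq:omega}
\omega(\tau)\ge\frac1{(1+\log_2N)\,\#(|\tau|)}.
\end{equation}
Define
\[
\Lambda_J(F)=\int_{\{|F|>\alpha\omega(J)\}}|F|^p,\qquad g_J=\Bigl(\sum_{\theta\subset J}|f_\theta|^2*w_{J,N^2|J|}\Bigr)^{1/2}.
\]
We will prove that for every small $\delta>0$,
\begin{equation}\label{eq:goal}
\Lambda_{[0,1]}(f)\le\sum_{1/N\le|\tau|\le1}\Lambda_\tau(C_\delta N^{6\delta}g_\tau).
\end{equation}
This implies the theorem. Indeed, $V_{\tau,R}$ is comparable to $T_{\tau,N^2|\tau|}$, so $g_\tau^2\lesssim\langle\sum_{\theta\subset\tau}|f_\theta|^2\rangle_V$ on each tile $V$. By \eqref{eq:omega}, only tiles in $\mathcal G_\tau(\alpha)$ contribute when $\delta$ is small in terms of $\e$. If $1/N<R^{-1/n}$, we charge each term with $|\tau|=1/N$ to the dyadic parent $\tau'$ of $\tau$, using $g_\tau\lesssim g_{\tau'}$ and $\#(1/N)\le2\#(2/N)$.

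\subsection{Auxiliary estimates}
We have $c\Lambda_J(F)\le\Lambda_J(cF)$ for $c\ge1$, and $\Lambda_J\le\Lambda_I$ for $I\subset J$. Since $|f_\theta|^2\lesssim E_\theta=g_\theta^2$, the triangle inequality gives
\begin{equation}\label{eq:trivial}
\Lambda_J(f_J)\le\sum_{\theta\subset J}\Lambda_\theta(CN|J|g_\theta).
\end{equation}
This proves \eqref{eq:goal} for bounded $N$, so we assume that $N$ is large in terms of $\delta$. We also need the following form of Young's inequality, which is used in \cite{JO} as well:
\begin{equation}\label{eq:young}
\Lambda_I\bigl((|F|^2*w_{I,\rho})^{1/2}\bigr)\le\Lambda_I(CF).
\end{equation}
To prove it, note that where the convolution exceeds $\alpha^2\omega(I)^2$, the set $\{C|F|\le\alpha\omega(I)\}$ contributes at most half of it. Apply Young's inequality in $L^{p/2}$ to the remaining part.

Put $\eta=\delta^3$ and $\lambda=N^{\delta^2}$, and let $M$ be the power of two in $[N^\delta,2N^\delta)$. In the next two lemmas,
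\[
|J|\ge M/N,\qquad s=|J|/M,\qquad G=\sum_{I\subset J,\ |I|=s}E_I.
\]
The first lemma passes from $f_J$ to $G$, and the second deals with the weights in $G$. This division into two steps is modeled on \cite{Mal}.

\begin{lemma}\label{lem:first}
We have
\[
\Lambda_J(f_J)\le\Lambda_J(C\lambda G^{1/2})+\sum_{I\subset J,\ s\le|I|\le|J|/\lambda}\Lambda_I(CN^\eta f_I).
\]
\end{lemma}

\begin{proof}
Let $t$ run over the numbers $2^i\alpha\omega(J)$, $i\ge0$, and put $U_t=\{|f_J|>t,\ \lambda G^{1/2}\le t\}$. Then
\[
\Lambda_J(f_J)\lesssim\sum_tt^p|\{|f_J|>t\}|\lesssim\Lambda_J(\lambda G^{1/2})+\sum_tt^p|U_t|.
\]
Multiply the functions $\lambda f_I/t$, for $I\subset J$ and $|I|=s$, by $e(-x\cdot\gamma(t_J))$, and compose them with $(|J|L_J)^{-T}$. By \eqref{eq:taylor} and \eqref{eq:rescale}, the result is an admissible family with $M$ in place of $N$, and the functions $E_I$ transform accordingly. Apply Proposition~\ref{prop:main} with $\e=\eta$ and the measure $\omega/\omega(J)$ on $J$. Since $M^\eta\le N^\eta\le\lambda$, in the original coordinates we get
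\[
|U_t|\le N^\eta\lambda^{-2n}\sum_{I\subset J,\ s\le|I|\le|J|/\lambda}\ \int_{\{N^\eta E_I^{1/2}>\alpha\omega(I)\}}\min\Bigl\{\frac{\lambda^2E_I}{t^2},\frac{E_I^{1/2}}t\Bigr\}^P.
\]
Because $P<p<2P$, splitting the sum at $t=\lambda^2E_I^{1/2}$ gives
\[
\sum_tt^p\min\Bigl\{\frac{\lambda^2E_I}{t^2},\frac{E_I^{1/2}}t\Bigr\}^P\lesssim\lambda^{2(p-P)}E_I^{p/2}=\lambda^{2n}E_I^{p/2}.
\]
The powers of $\lambda$ cancel, and \eqref{eq:young} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:second}
We have
\[
\Lambda_J(G^{1/2})\le\sum_{I\subset J,\ |I|=s}\bigl(\Lambda_I(N^\eta f_I)+\Lambda_I(N^\eta Mg_I)\bigr).
\]
\end{lemma}

\begin{proof}
Throughout, $I\subset J$ has length $s$. We first show that
\begin{equation}\label{eq:envelope}
\cA_\rho|f_I|^2\lesssim|f_I|^2*w_{I,\rho}\qquad\text{for }1/s\le\rho\le N^2s.
\end{equation}
A frequency of $f_\theta$, $\theta\subset I$, has the form $\xi=\gamma(t_\theta)+N^{-1}L_\theta b$ with $|b|\lesssim1$. By \eqref{eq:taylor} and \eqref{eq:rescale},
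\[
L_I^{-1}(\xi-\gamma(\xi_1))=N^{-1}L_{\theta'}(b-\gamma(b_1)),\qquad|\theta'|=(Ns)^{-1}.
\]
The first coordinate of $b-\gamma(b_1)$ is zero, and all columns of $L_{\theta'}$ after the first are $O(|\theta'|)$. So this vector is $O(1/(N^2s))=O(1/\rho)$. Also $|L_I^{-1}\gamma'(t)|\lesssim1$ for $t$ within $O(s)$ of $I$. Hence any two frequencies $\xi,\xi'$ of $f_I$ with $|\xi_1-\xi_1'|\le1/\rho$ satisfy $\xi-\xi'\in C\rho^{-1}\Gamma_I$. Thus \eqref{eq:reproduce} applies to $\cA_\rho|f_I|^2$, and \eqref{eq:envelope} follows because $\cA_\rho w_{I,\rho}\sim w_{I,\rho}$.

Let $K$ be large in terms of $\eta$, put $\rho_j=K^j/s$, and let $m\ge0$ be maximal with $\rho_m\le N^2s$. Since $K^m\le N^2$, any factor $C_KC^m$ below is at most $N^{\eta/2}$. Define
\[
G_j=\sum_I|f_I|^2*w_{I,\rho_j},\qquad0\le j\le m,
\]
so that $G_0=G$. By \eqref{eq:envelope} and \eqref{eq:weights}, $\cA_{K\rho_j}G_j\le C_4G_{j+1}$ for $j<m$, with $C_4\ge1$ independent of $K$. Put $A_2=C_4A$. We divide the set $\{G^{1/2}>\alpha\omega(J)\}$ into two parts.

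\smallskip
\noindent\emph{Case 1: $G_j<A_2G_{j+1}$ for all $j<m$.}
Here $G\le A_2^mG_m$. Take $\rho=N^2s\ge N$, so that $w_{I,\rho_m}\lesssim_Kw_{I,\rho}\sim\cA_\rho w_{I,\rho}$. Applying \eqref{eq:orth} at scale $1/N$ gives
\[
G_m\lesssim_K\sum_I(\cA_\rho|f_I|^2)*w_{I,\rho}\lesssim\sum_Ig_I^2\le M\max_Ig_I^2.
\]
So these points contribute at most $\sum_I\Lambda_I(N^\eta Mg_I)$.

\smallskip
\noindent\emph{Case 2: $G_j\ge A_2G_{j+1}$ for some $j<m$.}
Let $X_j$ be the set of points at which $j$ is the least such index. On $X_j$ we have $G\le A_2^mG_j$ and $G_j\ge A\,\cA_{K\rho_j}G_j$. Moreover $G_j\ge A_2^{-m}\alpha^2\omega(J)^2\ge A\sum_Ib_I$ there, where $b_I=A^{-1}A_2^{-m}\alpha^2\omega(I)^2$. Lemma~\ref{lem:high}, with $r=p/2$ and $u_I=|f_I|^2*w_{I,\rho_j}$, gives
\[
\int_{X_j}G^{p/2}\lesssim_{\eta,K}A_2^{mp/2}N^{\eta/2}\sum_I\int_{\{u_I>b_I\}}u_I^{p/2}.
\]
By \eqref{eq:young}, the sum of these bounds over $j$ is at most $\sum_I\Lambda_I(N^\eta f_I)$.
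\end{proof}

\subsection{The iteration}
The two lemmas and \eqref{eq:trivial} also hold for $cf$, for any $c>0$ and with the same $\omega$. Thus a term $\Lambda_J(cf_J)$ with $|J|\ge M/N$ is bounded by a sum over $I\subset J$ of terms of three kinds:
\begin{enumerate}
\item $\Lambda_I(CN^\eta cf_I)$ with $|I|\le|J|/\lambda$;
\item $\Lambda_I(CN^\eta\lambda cf_I)$ with $|I|=|J|/M$;
\item $\Lambda_I(CN^\eta\lambda Mcg_I)$ with $|I|=|J|/M$.
\end{enumerate}
Start from $\Lambda_{[0,1]}(f)$. Keep the terms of the third kind and repeat the replacement on the others. When $|J|<M/N$, stop and use \eqref{eq:trivial}.

Each step shortens the interval by at least the factor $\lambda$, so every branch has at most $\delta^{-2}$ steps. At most $\delta^{-1}$ of them are of the second or third kind. Every final term is therefore at most $\Lambda_\tau(cg_\tau)$ for some $\tau$, with
\[
c\le(CN^\eta)^{\delta^{-2}}\lambda^{1/\delta}\cdot CM\lesssim_\delta N^{3\delta}.
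\]
A given $\tau$ has $O(\log N)$ dyadic ancestors, so it occurs at most $(C\log N)^{\delta^{-2}+1}$ times. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:AD}.\qed

\begin{thebibliography}{GGGHMW}

\bibitem[BDG]{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem[BG]{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem[CLPY]{CLPY} A. Carbery, Z. K. Li, Y. Pang and P.-L. Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

\bibitem[DGW]{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, Geom. Funct. Anal. \textbf{30} (2020), 989--1062.

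\bibitem[GGGHMW]{GGGHMW} S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague and H. Wang, \emph{On restricted projections to planes in $\R^3$}, arXiv:2207.13844.

\bibitem[Gl]{Gl} J. Glidewell, \emph{A continuum of small-cap decouplings and exponential sums for the moment curve in $\R^4$}, arXiv:2605.27065.

\bibitem[GIOW]{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem[GM1]{GMAD} L. Guth and D. Maldague, \emph{Amplitude dependent wave envelope estimates for the cone in $\R^3$}, preprint, 2022.

\bibitem[GM2]{GMSC} L. Guth and D. Maldague, \emph{Small cap decoupling for the moment curve in $\R^3$}, arXiv:2206.01574.

\bibitem[GM3]{GMSF} L. Guth and D. Maldague, \emph{A sharp square function estimate for the moment curve in $\R^n$}, arXiv:2309.13759.

\bibitem[GMW]{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.

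\bibitem[GSW]{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. \textbf{29} (2019), 1844--1863.

\bibitem[JO]{JO} S. Jeong and C. Oh, \emph{Amplitude dependent wave envelope type estimates for moment curves and applications}, arXiv:2611.26581.

\bibitem[Los]{Los} \emph{Lossless subcritical decoupling for positively curved hypersurfaces}, arXiv:2612.48329.

\bibitem[Mal]{Mal} D. Maldague, \emph{A sharp square function estimate for the moment curve in $\R^3$}, preprint, 2022.

\bibitem[MO]{MO} D. Maldague and C. Oh, \emph{On the small cap decoupling for the moment curve in $\R^3$}, preprint, 2024.

\bibitem[PS]{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

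\bibitem[Wa]{Wa} X. Wang, \emph{Small cap decoupling, exponential sums and lattice points}, arXiv:2611.41762.

\bibitem[Woo]{Woo} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 942--1016.

\end{thebibliography}

\end{document}
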